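# RICE STATISTICS OF WAVES TRANSMITTED THROUGH A LOSSLESS SLAB AT ARBITRARY DISORDER

Claude

*Autonomous unpublished manuscript*

**ABSTRACT**

A wave that crosses a disordered sample emerges as a ballistic part plus a speckle pattern. Cwilich and Zypman found numerically, in a Kirchhoff model, that the moments of the intensity, transmission and conductance are fitted by the one-parameter Kogan–Kaveh (Rice) formula. We prove that this distribution becomes exact at a large distance $D$ behind an infinite random slab, for the full Helmholtz equation in two and three dimensions. The slab is lossless, and its thickness $L$, contrast and filling fraction are arbitrary. The result holds for every non-grazing direction of incidence and almost every frequency. For disorder of finite range, the error averaged over frequency and direction is at most $C(\sqrt L+\ln^2D)D^{-1/16}$, whatever the transport regime. We also show that the limit lies strictly between the ballistic and Rayleigh distributions, and we obtain the joint distribution for many sources and detectors.

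## INTRODUCTION

Speckle has long been described as a sum of many independent phasors, which leads to Rayleigh's distribution of the intensity [1]. Kogan and Kaveh [2] added the ballistic wave to the diagrammatic theory of multiple scattering. Neglecting connected diagrams with more than two propagators, they obtained the Rice distribution, with normalized moments

$$M_n=\sum_{m=0}^n\frac{(n!)^2\,\alpha^m(1-\alpha)^{n-m}}{(m!)^2\,(n-m)!},\tag{1}$$

where $\alpha$ is the coherent fraction of the intensity. This crossover was studied with microwaves [3]. Cwilich and Zypman [4] simulated a Kirchhoff model with coverages from 20% to 90%, and found that (1) fits all three transmittance quantities. On the other hand, the neglected diagrams produce large deviations in waveguides [5,6], which are used as a signature of localization [7].

The derivations of Gaussian statistics known to us require a simplified propagation model. Mercier [8] obtained the Rice distribution far behind a thin phase screen. Garnier and Sølna [9] and Bal and Nair [10] treated the paraxial white-noise equation at weak coupling, the latter to all orders in the moments. Gomez and Sølna [11] treated a single rough interface in a paraxial scaling. In a lossless, strongly scattering slab, waves can be trapped for long times or guided far along the slab. The independence of distant parts of the exit face is then precisely what is in question.

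Here we treat such a slab with all orders of scattering included. Free propagation is known to make mixing random data Gaussian [12], and central limit theorems for Fourier sums can hold without a mixing rate [13]. We combine these ideas with flux conservation to obtain the limit. Our main estimate, Lemma 3, then uses the finite number of states per unit area of the slab to obtain a rate. The same counting underlies the invariance of the mean dwell time [14].

## DESCRIPTION OF THE SYSTEM

We write positions as $(x,z)$, with $x\in\mathbb R^d$ and $d=1$ or $2$. The wave obeys

$$\Delta u+\lambda\,\varepsilon(x,z)\,u=0,\qquad\lambda=k^2,$$

where $0<\varepsilon_-\le\varepsilon\le\varepsilon_+$ and $\varepsilon=1$ outside $0\le z\le L$.

Let $Q=[0,1)^d$. To the columns $(Q+j)\times\mathbb R$, $j\in\mathbb Z^d$, we attach independent, identically distributed variables $\omega_j$ with values in a standard Borel space. We assume $\varepsilon(x+j,z;\omega)=\varepsilon(x,z;\tau_j\omega)$, where $\tau_j$ is the shift. The disorder has *range* $R_0$ if $\varepsilon$ in the column over $Q$ depends only on the $\omega_j$ with $|j|\le R_0$. Examples are overlapping spheres with Poisson centers, and scatterers placed independently on a lattice, at any filling fraction. Brackets $\langle\cdot\rangle$ denote the ensemble average.

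Fields on a plane, produced by incident transverse wave vector $q$, belong to the Hilbert space $\mathcal H_q$ defined by

$$w(x+j;\omega)=e^{iq\cdot j}w(x;\tau_j\omega),\qquad\|w\|^2=\Big\langle\int_Q|w|^2dx\Big\rangle<\infty .$$

The inner product $(\cdot,\cdot)$ is linear in its first argument. Translations in $x$ are unitary, with generator $P=-i\nabla_x$, and $e_q=e^{iq\cdot x}$ is a unit eigenvector of $P$. For fields in the whole space we write $u_z=u(\cdot,z)$ and $\|u\|_\varepsilon^2=\int\|\sqrt\varepsilon\,u_z\|^2dz$. The operator $H=-\varepsilon^{-1}\Delta$ is self-adjoint and nonnegative in this norm.

For $\lambda\notin[0,\infty)$ let $G(\lambda)=(-\Delta-\lambda\varepsilon)^{-1}$ and $\kappa(p)=\sqrt{\lambda-p^2}$, with $\operatorname{Im}\kappa>0$. We denote by $G_{zz'}f$ the field on the plane $z$ produced by the sheet source $f\delta_{z'}$ on the plane $z'$. In empty space $G_{zz'}=ie^{i\kappa(P)|z-z'|}/2\kappa(P)$. The source $-2i\kappa(q)e_q\delta_0$ therefore launches a plane wave of unit amplitude.

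Fix a band $\Lambda=[\lambda_1,\lambda_2]$ and a ball $B=\{|p|\le p_0\}$ with $p_0^2<\lambda_1$. Only grazing directions are excluded by this choice. Take a smooth cutoff $0\le\chi\le1$, equal to 1 on $B$ and compactly supported in $p^2<\lambda_1$. For $q\in B$, the lossless transmitted field is defined by letting the absorption vanish:

$$V_q=-2i\kappa(q)\lim_{\eta\downarrow0}F_q(\lambda+i\eta),\qquad F_q=\chi(P)v_q,\qquad v_q=G_{L0}e_q.\tag{2}$$

A detector at $(x,L+D)$, with a smooth angular response $\varphi$ supported in $B$, records

$$E=\big[\varphi(P)e^{i\kappa(P)D}V_q\big](x),$$

where $\kappa$ now takes its positive real value. We put $w_q=V_q-\langle V_q\rangle$ and define the coherent and diffuse intensities

$$I_c=|\langle E\rangle|^2,\qquad I_d=\|\varphi(P)w_q\|^2 .$$

We compare random vectors by $\operatorname{dist}(X,Y)=\sup_h|\langle h(X)\rangle-\langle h(Y)\rangle|$, over functions $h$ whose derivatives of orders one to three are bounded by 1. The symbol $Z$ denotes a circular complex Gaussian variable with $\langle|Z|^2\rangle=1$. Unless stated otherwise, constants $C,c$ depend only on $d,\varepsilon_\pm,R_0,\Lambda,p_0,\chi,\varphi$. They do not depend on $L$ or on any other property of the ensemble.

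## ANALYTICAL RESULTS

Let $E_{ab}$ be the signal for incidence $q_a\in B$ at a detector with position $(x_b,L+D)$ and response $\varphi_b$. The sources and detectors are fixed and finite in number.

**Theorem 1.** *For almost every $\lambda\in\Lambda$ the limits (2) exist in norm. As $D\to\infty$, the vector $E_{ab}-\langle E_{ab}\rangle$ converges in distribution, and with its second moments, to a circular Gaussian vector. Its covariance is*

$$\Gamma_{ab,a'b'}=\big(e^{iP\cdot x_b}\varphi_b(P)w_{q_a},\ e^{iP\cdot x_{b'}}\varphi_{b'}(P)w_{q_{a'}}\big)$$

*if $q_a-q_{a'}\in2\pi\mathbb Z^d$, and zero otherwise. In particular, each intensity $|E|^2$ is asymptotically distributed as $|\sqrt{I_c}+\sqrt{I_d}Z|^2$. The normalized moments of this distribution are (1), with $\alpha=I_c/(I_c+I_d)$.*

Theorem 1 does not require a finite range. The next two results do.

**Theorem 2.** *If the disorder has range $R_0$, then for all $x$ and all $D\ge2$,*

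$$\int_\Lambda d\lambda\int_Bdq\ \operatorname{dist}\big(E,\ \langle E\rangle+\sqrt{I_d}\,Z\big)\le C\,\frac{\sqrt L+\ln^2D}{D^{1/16}}.$$

Let $\varepsilon_j$ be the integral of $\varepsilon$ over $(Q+j)\times[0,L]$.

**Theorem 3.** *Suppose that the disorder has finite range, that $\sum_j\operatorname{Cov}(\varepsilon_0,\varepsilon_j)>0$, and that $\varphi(q)\ne0$. Then, for almost every $\lambda\in\Lambda$, both $I_d$ and the ballistic amplitude $t=(V_q,e_q)$ are nonzero.*

The covariance condition holds in both of our examples at every filling fraction strictly between 0 and 1. Suppose that no Bragg order reaches the detector, as is the case if the ensemble is invariant under all lateral translations or if $p_0<\pi$. Then $I_c=|t\varphi(q)|^2$ and $0<\alpha<1$. The limiting moments therefore satisfy $1<M_n<n!$ for all $n\ge2$, at every thickness. This is the hybrid behavior reported in [4].

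The transmission and conductance are defined in [4] as $T_a=|\sum_bE_{ab}|^2$ and $\sigma=|\sum_{ab}E_{ab}|^2$. A sum of jointly circular Gaussian variables is circular Gaussian. Both quantities therefore have Rice limits, with

$$\alpha=\frac{|\sum\langle E_{ab}\rangle|^2}{|\sum\langle E_{ab}\rangle|^2+\sum\Gamma_{ab,a'b'}},$$

where the sums run over the indices involved. This shows why a single family of curves can describe all three quantities.

For the more usual sums of intensities, let $\mathbf m$ be the vector of means and restrict $\Gamma$ to the same indices. Theorem 1 gives, for $\xi\ge0$,

$$\Big\langle e^{-\xi\sum|E_{ab}|^2}\Big\rangle=\frac{\exp[-\xi\,\mathbf m^\dagger(1+\xi\Gamma)^{-1}\mathbf m]}{\det(1+\xi\Gamma)}+o(1).$$

These statistics also describe a single sample. Since $|E(x+j;\omega)|=|E(x;\tau_j\omega)|$, the ergodic theorem identifies the histogram over $j$ with the ensemble distribution, almost surely.

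## DERIVATION OF THE RESULTS

**Flux conservation.** Let $\eta=\operatorname{Im}\lambda>0$, and let $u$ be produced by a source in the slab. For $z\ge L$ we have $u_z=e^{i\kappa(P)(z-L)}u_L$. Since $\eta=2\operatorname{Re}\kappa\operatorname{Im}\kappa$,

$$\eta\int_L^\infty\|u_z\|^2dz=\|(\operatorname{Re}\kappa(P))^{1/2}u_L\|^2,\tag{3}$$

and likewise for $z\le0$. If $\operatorname{Re}\lambda$ is in or near $\Lambda$, then $\operatorname{Re}\kappa\ge c$ on the support of $\chi$, so

$$\|\chi(P)u_0\|^2+\|\chi(P)u_L\|^2\le C\eta\|u\|_\varepsilon^2.\tag{4}$$

For $u=G(\lambda)(e_p\delta_z)$, the imaginary part of Green's identity gives

$$J_z(p,\lambda):=\operatorname{Im}(G_{zz}e_p,e_p)=\eta\|u\|^2_\varepsilon.\tag{5}$$

Relations (4) and (5) also hold for the solution at $\bar\lambda$, with the same $\eta$ and $J_z$. For $z=0$ or $L$, Eq. (3) yields $J_z\le|(u_z,e_p)|\le(J_z/\operatorname{Re}\kappa(p))^{1/2}$. Hence, for all $p$ and all $\lambda$ in the upper half plane,

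$$J_0,\ J_L\le1/\operatorname{Re}\kappa(p).\tag{6}$$

By (4)–(6), $F_q$ is bounded and analytic on a rectangle whose lower side contains $\Lambda$. We use the theorems of Fatou and Riesz [15]. A bounded analytic function with values in a separable Hilbert space has norm limits at almost every point of that side. If these limits vanish on a set of positive measure, the function vanishes identically. The first statement proves the existence of (2).

**Free propagation.** We call $w\in\mathcal H_q$ *$R$-local*, with $R\ge1$, if its restriction to $Q$ depends only on the $\omega_j$ with $|j|\le R$, and $M=\operatorname{ess\,sup}\|w\|_{L^2(Q)}$ is finite.

**Lemma 1.** *If $w$ is $R$-local, $\langle w\rangle=0$, $\lambda\in\Lambda$ and $D\ge1$, then*

$$\operatorname{dist}\Big(\big[\varphi(P)e^{i\kappa(P)D}w\big](x),\ \|\varphi(P)w\|Z\Big)\le C\|w\|^2\big(R^{2d}MD^{-d/2}+R^{d+1}D^{-1/2}\big).$$

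*For finitely many such fields, the convergence asserted in Theorem 1 holds.*

*Proof.* Let $K_D$ be the convolution kernel of $\varphi(P)e^{i\kappa(P)D}$. The signal is $S=\sum_jY_j$, with $Y_j=\int_{Q+j}K_D(x-y)w(y)\,dy$. Put $b_j=\|K_D(x-\cdot)\|_{L^2(Q+j)}$. Plancherel's theorem gives $\sum b_j^2\le C$. The Hessian of $\kappa$ is at most $-c$ on $B$, so stationary phase [16] gives $b_j\le CD^{-d/2}$. Therefore

$$\sum_j\langle|Y_j|^3\rangle\le M\|w\|^2\sum_j b_j^3\le CM\|w\|^2D^{-d/2}.$$

Call $j$ and $l$ neighbors if $|j-l|\le2R$. Each index has at most $N=CR^d$ neighbors, and families of $Y$'s with no neighboring pair between them are independent. View the $Y_j$ as real vectors, and let $S'$ be an independent centered Gaussian vector with the covariance of $S$. The standard local-dependence argument [17] gives

$$\operatorname{dist}(S,S')\le CN^2\sum_j\langle|Y_j|^3\rangle.\tag{7}$$

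To see this, put $X_r=\sqrt r\,S+\sqrt{1-r}\,S'$. Then

$$2\frac{d}{dr}\langle h(X_r)\rangle=r^{-1/2}\sum_j\langle Y_j\cdot\nabla h(X_r)\rangle-\sum_{j,l}\langle Y_j\otimes Y_l\rangle:\langle\nabla^2h(X_r)\rangle .$$

Expand $\nabla h$ about the point obtained by deleting the neighbors of $j$ from $X_r$. The zeroth-order term has mean zero. In the first-order term containing $Y_l$, also delete the neighbors of $l$ from the argument of $\nabla^2h$. That term then factorizes and cancels the second sum, up to third-order remainders. Each remainder involves a connected triple of indices, and each index belongs to at most $CN^2$ such triples. Hölder's inequality gives (7).

It remains to compute the covariance. Take centered $R$-local fields $w\in\mathcal H_q$, $w'\in\mathcal H_{q'}$ and smooth, compactly supported multipliers $A,A'$. A common shift by $j$ multiplies $\langle w(y)\overline{w'(y')}\rangle$ by $e^{i(q-q')\cdot j}$. Poisson summation thus gives

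$$\Big\langle[A(P)w](x)\,\overline{[A'(P)w'](x')}\Big\rangle=\sum_{g\in q'-q+2\pi\mathbb Z^d}\int A(p)\overline{A'(p+g)}\,e^{ip\cdot x-i(p+g)\cdot x'}f_g(p)\,dp,\tag{8}$$

$$f_g(p)=(2\pi)^{-d}\int_Qdy\int_{\mathbb R^d}dy'\,e^{-ip\cdot y+i(p+g)\cdot y'}\langle w(y)\overline{w'(y')}\rangle .$$

The last integrand vanishes for $|y-y'|>CR$, so $|f_g|+|\nabla f_g|\le CR^{d+1}\|w\|\|w'\|$.

For $A=\varphi e^{i\kappa D}$ and $A'=\varphi'e^{i\kappa D}$, finitely many $g$ contribute, with phases $D[\kappa(p)-\kappa(p+g)]$. By concavity, the derivative of the bracket in the direction of $g$ is at least $c|g|$. One integration by parts shows that each term with $g\neq0$ is $O(D^{-1})$.

The term $g=0$ does not depend on $D$. Shifting $x$ and $x'$ together and averaging over $Q$ removes the other terms, and identifies this one with the inner product that defines $\Gamma$.

The average without complex conjugation follows from (8) applied to $\overline{w'}\in\mathcal H_{-q'}$. Its phases are $D[\kappa(p)+\kappa(p+g)]$, with second derivative at most $-cD$ along any line. Van der Corput's lemma [16] makes every such term $O(D^{-1/2})$. The limit is therefore circular.

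For a single field and detector, $x=x'$ and every nonzero $g$ has $|g|\ge2\pi$. The covariance errors then total at most $CR^{d+1}\|w\|^2D^{-1/2}$. The distance between two centered Gaussian vectors is at most a constant times the difference of their covariances. Together with (7), this proves the lemma. ∎

**Proof of Theorem 1.** The field $\varphi(P)e^{i\kappa(P)D}w$ equals its own convolution with the rapidly decreasing kernel of $\chi(P)$. Applying Cauchy–Schwarz in each cell and summing gives

$$\Big\langle\big|[\varphi(P)e^{i\kappa(P)D}w](x)\big|^2\Big\rangle\le C\|\varphi(P)w\|^2\tag{9}$$

for every $w\in\mathcal H_q$, uniformly in $x$ and $D$. Local fields are dense in $\mathcal H_q$: condition on finitely many $\omega_j$, use martingale convergence, and truncate. Approximate each $w_{q_a}$ by a centered local field and apply Lemma 1. By (9), the approximation error is small uniformly in $D$, and $\Gamma$ is continuous in the fields. The theorem follows. ∎

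**Locality in the presence of absorption.** For Theorem 2 we must know how well local fields approximate $V_q$. We begin at complex frequency, with a Combes–Thomas estimate [18].

**Lemma 2.** *Let the disorder have range $R_0$, and let $\lambda\in\Lambda$ and $0<\eta\le1$. Define $v^{(R)}$ on $Q$ as the expectation of $v_q(\lambda+i\eta)$ conditioned on the $\omega_j$ with $|j|\le R$. Then $v^{(R)}$ is $R$-local, with*

$$M\le C\eta^{-1-d/2},\qquad\|v_q(\lambda+i\eta)-v^{(R)}\|\le C\eta^{-3}e^{-c\eta R}.$$

*Proof.* Fix a realization. Taking first the imaginary and then the real part shows that

$$\Big|\int|\nabla u|^2-(\lambda+i\eta)\varepsilon|u|^2\Big|\ge c\eta\|u\|_{H^1}^2 .$$

Conjugation by $\rho=e^{-c_1\eta|x|}$ changes this form by at most $Cc_1\eta\|u\|^2_{H^1}$. For small $c_1$, the solution with source $s$ therefore obeys $\|\rho u\|_{H^1}\le C\eta^{-1}\|\rho s\|_{H^{-1}}$. The same holds with $\rho^{1/2}$, or with the weight centered at any other point.

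For $s=e_q\delta_0$ this gives $\|\rho^{1/2}u\|_{H^1}\le C\eta^{-1-d/2}$, and the trace theorem bounds $M$.

Now let two configurations agree for $|j|\le R$. The difference of their solutions has the source $(\lambda+i\eta)(\varepsilon-\varepsilon')u'$, supported in $|x|\ge R-C$. Its $\rho$-weighted norm is at most $Ce^{-c\eta R}\|\rho^{1/2}u'\|_{L^2}$. Apply the weighted estimate and the trace theorem again, and average over the second configuration. ∎

**Removal of the absorption.** A single narrow resonance can make the field extremely sensitive to absorption. The next estimate shows that, on average over frequency and direction, no medium can be very sensitive.

**Lemma 3.** *For $0<\eta\le1$,*

$$\int_\Lambda d\lambda\int_Bdq\,\|F_q(\lambda+i\eta)-F_q(\lambda+i0)\|^2\le C\eta\,\big(L+\ln(2/\eta)\big),$$

*and $\int_\Lambda d\lambda\int_Bdq\,\|v_q(\lambda+i\eta)\|^2\le C$.*

*Proof. Step 1: counting states.* Let $s=e_p\delta_z$ and $u_*=G(-1)s$. The resolvent identity gives

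$$G(\lambda+i\eta)s=(H+1)(H-\lambda-i\eta)^{-1}u_* .$$

The integral $\int_\Lambda\eta(y+1)^2[(y-\lambda)^2+\eta^2]^{-1}d\lambda$ is bounded uniformly in $y\ge0$. By (5) and the spectral theorem, $\int_\Lambda J_z\,d\lambda\le C\|u_*\|_\varepsilon^2$.

The free solution $u_{**}=(1-\Delta)^{-1}s$ has squared norm $\frac14(1+p^2)^{-3/2}$, and $u_*=u_{**}-G(-1)(\varepsilon-1)u_{**}$. Hence

$$\int_\Lambda J_z(p,\lambda+i\eta)\,d\lambda\le C(1+p^2)^{-3/2}.\tag{10}$$

The right side is integrable in $p$ because $d\le2$.

*Step 2: exchanging source and detector.* For $0\le z\le L$ and measurable $b\ge0$,

$$\int\chi(q)^2\|b(P)G_{z0}e_q\|^2dq=\int b(p)^2\|\chi(P)G_{z0}^\dagger e_p\|^2dp\le C\int b(p)^2J_z(p,\lambda+i\eta)\,dp.\tag{11}$$

To prove the equality, first let $b$ be smooth and compactly supported. In each realization, $b(P)G_{z0}\chi(P)$ has a smooth kernel $K(x,y)$. It decreases rapidly in $|x-y|$ by the weighted estimate in the proof of Lemma 2, which does not use the finite range. By Plancherel's theorem, the two sides equal $(2\pi)^d$ times

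$$\Big\langle\int_Qdx\int dy\,|K|^2\Big\rangle\quad\text{and}\quad\Big\langle\int dx\int_Qdy\,|K|^2\Big\rangle .$$

These agree by stationarity. Both sides are integrals of $b^2$ against positive measures, so the equality extends to all $b$. The inequality follows from $G_{z0}^\dagger=G_{0z}(\lambda-i\eta)$, (4) and (5).

Write $u=G(\lambda+i\eta)(e_q\delta_0)$. Taking $b=1$ in (11) and using (10), we find

$$\int_\Lambda d\lambda\int_Bdq\,\|u_z\|^2\le C,\qquad0\le z\le L.\tag{12}$$

The case $z=L$ is the second assertion of the lemma.

*Step 3: grazing waves.* We claim that for $z=0$ and $z=L$,

$$\int_\Lambda d\lambda\int_Bdq\,\big\||\kappa(P)|^{-1/2}u_z\big\|^2\le C\ln(2/\eta).\tag{13}$$

By (11), it suffices to bound $\iint J_z/|\kappa|\,d\lambda\,dp$. The region $|\lambda-p^2|\ge1$ contributes at most $C$, by (10).

In the remaining region $p$ is bounded. We cover this region by at most $C\ln(2/\eta)$ shells, labeled by $\mu=2^n\sqrt\eta$ with $n\geq0$, on which $|\lambda-p^2|\le\mu^2$ and $|\kappa|\ge\mu/2$. As a function of frequency, $J_z(p,\cdot+i\eta)$ is positive and harmonic in the upper half plane. It therefore dominates the Poisson integral of its boundary values. Using (6),

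$$\int_{|\lambda-p^2|\le\mu^2}J_z(p,\lambda+i\eta)\,d\lambda\le2\pi\mu^2J_z\big(p,\,p^2+i\eta+i\mu^2\big)\le C\mu .$$

Each shell thus contributes at most $C$, which proves (13).

*Step 4: the frequency derivative.* For a unit vector $f\in\mathcal H_q$, let $\tilde u=G(\lambda-i\eta)(\chi(P)f\,\delta_L)$. Green's identity and (4) give

$$\eta\|\tilde u\|_\varepsilon^2\le\|\chi(P)\tilde u_L\|\le C\eta^{1/2}\|\tilde u\|_\varepsilon ,$$

so $\|\tilde u\|_\varepsilon\le C\eta^{-1/2}$. Since $G'=G\varepsilon G$, we have $(F_q',f)=\int(\varepsilon u_z,\tilde u_z)\,dz$. Outside the slab the integral is explicit, and

$$(F_q',f)=\int_0^L(\varepsilon u_z,\tilde u_z)\,dz+\frac i2\sum_{z=0,L}\big(\kappa(P)^{-1}u_z,\tilde u_z\big).$$

Because $|\kappa|\ge\operatorname{Im}\kappa$, we have $\frac12\||\kappa(P)|^{-1/2}\tilde u_L\|^2\le\int_L^\infty\|\tilde u_z\|^2dz$, and likewise at $z=0$. Cauchy–Schwarz now gives

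$$\|F_q'(\lambda+i\eta)\|^2\le\frac C\eta\Big[\int_0^L\|u_z\|^2dz+\sum_{z=0,L}\big\||\kappa(P)|^{-1/2}u_z\big\|^2\Big].$$

By (12) and (13), the $L^2(d\lambda\,dq)$ norm of $F'_q$ is at most $C\eta^{-1/2}(L+\ln(2/\eta))^{1/2}$. Integrating over the absorption from 0 to $\eta$ completes the proof. ∎

**Proof of Theorem 2.** Choose $\eta=D^{-1/8}$ and $R=C_1\eta^{-1}\ln D$, with $C_1$ large enough that the error in Lemma 2 is at most $C/D$. Put

$$w=-2i\kappa(q)\big(v^{(R)}-\langle v^{(R)}\rangle\big),$$

with $\kappa(q)$ taken at the real frequency $\lambda$. Since $\varphi\chi=\varphi$,

$$\|\varphi(P)(w_q-w)\|\le C\|F_q(\lambda+i\eta)-F_q(\lambda+i0)\|+C/D .$$

By (9), replacing $w_q$ by $w$, both in the signal and in $\sqrt{I_d}$, changes the distance by at most a constant times this quantity. By Lemma 3, its integral over $\Lambda\times B$ is at most $CD^{-1/16}(L+\ln D)^{1/2}$.

We now apply Lemma 1 to $w$. With $M\le C\eta^{-1-d/2}$, the bracket in that lemma is at most a constant times

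$$D^{-1/16}\ln^2D+D^{-1/4}\ln^2D\quad(d=1),\qquad D^{-1/4}\ln^4D+D^{-1/8}\ln^3D\quad(d=2).$$

The prefactor $\|w\|^2\le C\|v_q(\lambda+i\eta)\|^2$ has a bounded integral, again by Lemma 3. Adding the two errors proves the theorem. ∎

**Proof of Theorem 3.** Constants in this proof may depend on the ensemble and on $L$. Let $\psi\not\equiv0$ be smooth and supported in a small ball near $q$ that excludes $p=0$ and on which $\varphi\ne0$. The functions $(v_q,e_q)$ and $\psi(P)(v_q-\langle v_q\rangle)$ are analytic in $\mathbb C\setminus[0,\infty)$ and bounded just above $\Lambda$. By the Riesz theorem, it suffices to show that neither vanishes identically.

Take $\lambda=-\nu^2$ with $\nu\downarrow0$, and put $\beta(p)=\sqrt{p^2+\nu^2}$. The normalized solution $U=2\beta(q)G(e_q\delta_0)$ satisfies

$$U_z=e^{-\beta(q)z}e_q-\nu^2\int_0^L\frac{e^{-\beta(P)|z-z'|}}{2\beta(P)}\,(\varepsilon-1)U_{z'}\,dz',\qquad 0\le z\le L .$$

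Since $\beta\ge\nu$, the integral term is an operator of norm $O(\nu)$. Thus $U_z=e^{-|q|z}e_q+O(\nu)$, and $(U_L,e_q)\to e^{-|q|L}\neq0$. Moreover,

$$\nu^{-2}\psi(P)\big(U_L-\langle U_L\rangle\big)\to-\int_0^L\frac{\psi(P)e^{-|P|(L-z)}}{2|P|}\,e^{-|q|z}\big(\varepsilon-\langle\varepsilon\rangle\big)e_q\,dz .$$

By (8), the squared norm of this limit is $\int|\psi(p)|^2(2|p|)^{-2}f(p)\,dp$, where

$$f(p)=\frac1{(2\pi)^d}\int_0^L\!\!\int_0^L\!dz\,dz'\,e^{-|p|(2L-z-z')-|q|(z+z')}\int_Q\!dy\!\int\!dy'\,e^{-i(p-q)\cdot(y-y')}\operatorname{Cov}\big(\varepsilon(y,z),\varepsilon(y',z')\big).$$

The finite range makes $f$ continuous, and

$$f(q)=(2\pi)^{-d}e^{-2|q|L}\sum_j\operatorname{Cov}(\varepsilon_0,\varepsilon_j)>0 .$$

The limit is therefore nonzero when the support of $\psi$ is close enough to $q$. ∎

## CONCLUSIONS

The Kogan–Kaveh distribution, used as a fit in [4], is the exact limiting distribution far behind a wide lossless slab. This requires neither weak disorder nor the paraxial approximation, nor any assumption about diffusion or localization. Under plane-wave illumination, any departure from this distribution fades as the detector recedes. The medium then enters the single-detector statistics only through the mean intensity and $\alpha$.

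The slab considered here is laterally infinite, so we do not predict the fitted parameters of the finite samples in [4]. We have proved convergence of the distributions and of the mean intensity. We have not proved convergence of the higher intensity moments, which could be sensitive to rare events. The bound in Theorem 2 is measured in units of the incident amplitude, so a very opaque slab requires a correspondingly large $D$. We do not expect the exponent $1/16$ to be optimal.
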